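\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=1.12in]{geometry}
\usepackage[hidelinks,breaklinks]{hyperref}

\newtheorem{manualtheoreminner}{Theorem}
\newenvironment{manualtheorem}[1]{%
	\renewcommand\themanualtheoreminner{#1}%
	\manualtheoreminner
}{\endmanualtheoreminner}

\newtheorem{dummy}{}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{theorem}[dummy]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bq}{\mathbf q}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\sgr}{(-1)^{r-\frac12}}

\title[An involution for the NS blowup equation]
{A sign-reversing involution and \\ the Nekrasov--Shatashvili vanishing blowup equation}
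\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Fu, Guo and Zhang showed that, for weak del Pezzo surfaces, the local-relative correspondence is equivalent to the Nekrasov--Shatashvili vanishing blowup equation. We give a short direct proof. After exponentiation the correspondence is a sum over partitions, and the terms of the blowup equation then cancel in pairs. The same cancellation proves their theorem on the convolution inverse of the stationary series of an elliptic curve.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The blowup equations of Nakajima and Yoshioka~\cite{NY} for instanton partition functions have conjectural analogues for the refined topological string, formulated in general by Huang, Sun and Wang~\cite{HSW}. For local Hirzebruch surfaces, Zhao~\cite{Zhao} proved them as identities of stable pair invariants. The Nekrasov--Shatashvili (NS) limits of the vanishing equations arose in the study of quantum mirror curves~\cite{SWH,GG}.

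Let $S$ be a smooth projective complex surface with a connected smooth nef anticanonical divisor $E$ such that $E^2>0$. In terms of the local Gromov--Witten (GW) potential of $K_S$ and the relative GW potential of $(S,E)$, the \emph{NS vanishing blowup equation} is
\begin{equation}\label{eq:blowup}
\sum_{N\in\Z}(-1)^N\exp\Big(-(N+\tfrac12)D\widehat F^{S/E}(\bQ;\hbar)
+\widehat F^{K_S}\big(y^{(N+\frac12)E}\bQ;\mathrm i\hbar\big)\Big)=0,
\end{equation}
where $y=e^{-\hbar}$ and $D\bQ^\beta=(E\cdot\beta)\bQ^\beta$. The two potentials are also related by the local-relative correspondence of Bousseau, Fan, Guo and Wu~\cite{BFGW}, whose coefficients are the stationary GW series $F^E_{h,\ba}(\bq)$ of the elliptic curve $E$. All of this notation is recalled in \S\ref{sec:setup}.

In~\cite{FGZ}, Fu, Guo and Zhang proved that the two relations are equivalent, and so established~\eqref{eq:blowup}. Theirs is the only earlier proof that we know. It introduces a convolution on families of symmetric series and an action of these families on potentials. It then inverts the correspondence by one family, solves the blowup equation by a second, and identifies the two through Zagier's recursion~\cite{Zagier} for the Bloch--Okounkov $n$-point function~\cite{BO}. Our proof of the equivalence uses none of these steps.

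\subsection{Cancellation in a sum over partitions}
Put $T=\widehat F^{K_S}(\bQ;\mathrm i\hbar)$, $R=-\hbar^{-1}\widehat F^{S/E}(\bQ;\hbar)$ and $\partial=\hbar D$. For a partition $\lambda$, let $\cE_\lambda(z)=\sum_{i\geq1}e^{(\lambda_i-i+\frac12)z}$. By the GW/Hurwitz formula of Okounkov and Pandharipande~\cite{OP}, the exponential of the local-relative correspondence is
\[
e^{T}=\sum_\lambda\exp\big(\partial\,\cE_\lambda(\partial)R\big).
\]
Up to sign, the left side of~\eqref{eq:blowup} is therefore
\[
\sum_{r\in\Z+\frac12}\sum_\lambda\sgr\exp\Big(\partial\,\big(e^{r\partial}\cE_\lambda(\partial)-r\big)R\Big).
\]
Now $e^{rz}\cE_\lambda(z)=\sum_{m\in M}e^{mz}$ for a set $M$ of integers. Inserting $0$ into $M$ raises both this sum and $r$ by one, so it preserves the exponent and reverses the sign. Hence the sum vanishes. The converse holds because the blowup equation has at most one solution.

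The involution that inserts or deletes $0$ is not new. It is the device behind Zagier's short proof of the Bloch--Okounkov theorem~\cite{Zagier}, and it rests on the usual encoding of partitions by Maya diagrams. Our contribution is the observation that it acts directly on the terms of~\eqref{eq:blowup}, with the NS term supplying exactly the required correction $-r$.

\subsection{Main results}
We reprove both main theorems of~\cite{FGZ} and keep their numbering. The first concerns families $\mathscr A=(\mathscr A(z_1,\ldots,z_n))_{n\geq1}$ of symmetric power series over $\Q[[\bq]]$. Write $[n]=\{1,\ldots,n\}$, $z_I=(z_i)_{i\in I}$ and $|z_I|=\sum_{i\in I}z_i$. The convolution of~\cite{FGZ} is the sum over set partitions of $[n]$
\[
(\mathscr A\star\mathscr B)(z_{[n]})=\sum_{\{I_1,\ldots,I_k\}}\mathscr A(|z_{I_1}|,\ldots,|z_{I_k}|)\prod_{j=1}^k\mathscr B(z_{I_j}),
\]
with unit $\mathscr I(z_{[n]})=\delta_{n,1}$. The stationary series define families $F$ and $\mathscr F$ by
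\[
F(z_{[n]})=\frac{\delta_{n,1}}{z_1}+\sum_{h\geq1}\ \sum_{\substack{\ba\in\Z_{\geq0}^n\\|\ba|=2h-2}}F^E_{h,\ba}(\bq)\prod_{i=1}^nz_i^{a_i+1},
\qquad
\mathscr F(z_{[n]})=|z_{[n]}|\,F(z_{[n]}).
\]
Let $\Theta$ be the odd theta function~\eqref{eq:theta}, for which $\Theta'(0)=1$.

\begin{manualtheorem}{I}\label{thm:I}
The family $\mathscr F$ has a unique $\star$-inverse $\mathscr G$, and
\begin{equation}\label{eq:G-expansion}
\mathscr G(z_{[n]})=\delta_{n,1}+|z_{[n]}|\sum_{g\geq1}\ \sum_{\substack{\ba\in\Z_{\geq0}^n\\|\ba|=2g-2}}G^E_{g,\ba}(\bq)\prod_{i=1}^nz_i^{a_i+1},
\end{equation}
where $G^E_{g,\ba}$ is quasimodular of weight $2g-2+2n$. One has $\bq\frac{d}{d\bq}G^E_{g,\ba}=G^E_{g,(\ba,0)}$, and $G^E_{g,\ba}(0)=0$ if $n\geq2$. The family $G(z_{[n]})=z_1\cdots z_n\,\mathscr G(z_{[n]})$ is the only solution of
\begin{equation}\label{eq:theta-relation}
\sum_{k\geq0}(-1)^k\sum_{I_1\sqcup\cdots\sqcup I_k\sqcup J=[n]}\Theta^{(k)}(|z_J|)\prod_{j=1}^kG(z_{I_j})=0\qquad(n\geq1),
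\end{equation}
in which the sets $I_j$ are nonempty and unordered, and $J=\emptyset$ is allowed.
\end{manualtheorem}

The second theorem is the principal one, and our proof of it does not use the first. The equivalence is formal: it holds for any two series that have the shape of the GW potentials. We call such series admissible (Definition~\ref{def:admissible}).

\begin{manualtheorem}{II}\label{thm:II}
Let $(S,E)$ be as above. For admissible series $T$ and $R$ satisfying the genus-zero and genus-one relations~\eqref{eq:low-genus}, the local-relative correspondence~\eqref{eq:LR} holds if and only if the NS vanishing blowup equation~\eqref{eq:B} holds. In particular, the GW potentials of every smooth weak del Pezzo pair $(S,E)$ satisfy~\eqref{eq:blowup}.
\end{manualtheorem}

Two geometric results are quoted: the correspondence itself (Theorem~\ref{thm:BFGW}) and the evaluation of its coefficients (Theorem~\ref{thm:OP}). Both are also inputs to~\cite{FGZ}. Theorem~\ref{thm:I} uses in addition the classical expansions of $\Theta$.

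\subsection{Outline of the paper}
In \S\ref{sec:setup} we state the two quoted results and fix the formal meaning of~\eqref{eq:blowup}. Theorem~\ref{thm:II} is proved in \S\ref{sec:equivalence} and Theorem~\ref{thm:I} in \S\ref{sec:inverse}. In \S\ref{sec:example} we check the normalization on local $\mathbb P^2$.

\section{The correspondence and the blowup equation}\label{sec:setup}

This section only fixes notation. The normalizations agree with those of~\cite{BFGW,FGZ}.

\subsection{Formal conventions}\label{subsec:conventions}
Let $\Lambda$ be the ring of formal sums $\sum_\beta c_\beta\bQ^\beta$ over effective curve classes, with $c_\beta\in\Q$. Let $\Lambda_+$ be the ideal of sums supported on classes with $E\cdot\beta>0$. It contains $\bQ^E$, and $D$ is injective on it. We adjoin a variable $L=\log\bQ^E$ with $DL=E^2$. The symbol $O(\hbar)$ denotes an element of $\hbar\Lambda[[\hbar]]$.

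For $c\in\frac1{24}\Z$ and $Y\in\Lambda_++\hbar\Lambda[[\hbar]]$, we set
\[
\exp(cL+Y)=\bQ^{cE}\sum_{k\geq0}\frac{Y^k}{k!}\ \in\ \Lambda[[\hbar]][\bQ^{\pm E/24}].
\]
In each infinite sum of such exponentials below, the numbers $c$ are congruent modulo $\Z$ and tend to $+\infty$. The sum is then one power of $\bQ^E$ times a series in $\Lambda[[\hbar]]$, and only finitely many terms contribute to each coefficient. So the terms may be rearranged freely.

With $\partial=\hbar D$, the operator $e^{r\partial}$ is the substitution $\bQ^\beta\mapsto e^{r\hbar E\cdot\beta}\bQ^\beta$, $L\mapsto L+r\hbar E^2$. It commutes with these exponentials and sums.

\subsection{Stationary series of the elliptic curve}
For $n\geq0$ and $\ba\in\Z_{\geq0}^n$ with $|\ba|=\sum_ia_i=2h-2$, let
\[
F^E_{h,\ba}(\bq)=-\frac{\delta_{n,0}}{24}\log\bq+\sum_{d\geq0}\langle\omega\psi^{a_1},\ldots,\omega\psi^{a_n}\rangle^E_{h,n,d}\,\bq^d
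\]
be the series of connected genus-$h$ invariants of $E$, with $\omega$ the class of a point. Note that $h\geq1$. For a partition $\lambda$, the sum
\[
\cE_\lambda(z)=\sum_{i\geq1}e^{(\lambda_i-i+\frac12)z}
=\frac1{2\sinh(z/2)}+\sum_{i=1}^{\ell(\lambda)}\big(e^{(\lambda_i-i+\frac12)z}-e^{(-i+\frac12)z}\big)
\]
converges for $z>0$. We identify it with its Laurent expansion
\begin{equation}\label{eq:E-expansion}
\cE_\lambda(z)=z^{-1}+\big(|\lambda|-\tfrac1{24}\big)z+O(z^2).
\end{equation}

\begin{theorem}[{\cite[\S0.5]{OP}}]\label{thm:OP}
The disconnected degree-$d$ invariant of $E$ with insertions $\omega\psi^{a_1},\ldots,\omega\psi^{a_n}$ equals $\sum_{|\lambda|=d}\prod_i[z^{a_i+1}]\cE_\lambda$. Equivalently, for variables $s_0,s_1,\ldots$,
\begin{equation}\label{eq:OP}
\exp\bigg(\sum_{n\geq0}\frac1{n!}\sum_{h,\ba}F^E_{h,\ba}(\bq)\,s_{a_1}\cdots s_{a_n}\bigg)
=\sum_\lambda\bq^{|\lambda|-\frac1{24}}\exp\bigg(\sum_{a\geq0}s_a\,[z^{a+1}]\cE_\lambda\bigg).
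\end{equation}
\end{theorem}

Setting all $s_a=0$ gives $F^E_{1,\emptyset}=-\log\eta$, where $\eta=\bq^{1/24}\prod_{m\geq1}(1-\bq^m)$. At the lowest order in $\bq$ only $\lambda=\emptyset$ contributes, and its exponent is linear in the $s_a$. Hence
\begin{equation}\label{eq:degree-zero}
F^E_{h,\ba}(0)=0\qquad\text{for }n\geq2.
\end{equation}

\subsection{Local and relative potentials}
Let $N^{K_S}_{g,\beta}$ be the genus-$g$ GW invariant of the total space of $K_S$. Let $N^{S/E}_{g,\beta}$ be the maximal-contact invariant of $(S,E)$ with the Hodge insertion $(-1)^g\lambda_g$. The potentials of~\cite{BFGW} are
\begin{align*}
F_g^{K_S}&=-\frac{\delta_{g,0}L^3}{6(E^2)^2}+\frac{\delta_{g,1}L}{24}\Big(\frac{\chi(S)}{E^2}-1\Big)+\sum_{E\cdot\beta>0}N^{K_S}_{g,\beta}\bQ^\beta,\\
F_g^{S/E}&=-\frac{\delta_{g,0}L^3}{6(E^2)^2}-\frac{\delta_{g,1}L}{24}\,\frac{\chi(S)}{E^2}+\sum_{E\cdot\beta>0}\frac{(-1)^{E\cdot\beta+g-1}}{E\cdot\beta}N^{S/E}_{g,\beta}\bQ^\beta.
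\end{align*}
Below, $\sum^{(g)}$ runs over $n\geq0$, $h\geq1$ and ordered $n$-tuples of pairs $(g_j,a_j)\in\Z_{\geq0}^2\setminus\{(0,0)\}$ such that $h+\sum_jg_j=g$ and $|\ba|=2h-2$. (The sum in~\cite{BFGW} is over unordered tuples, with an automorphism factor in place of $n!$.)

\begin{theorem}[{\cite[Theorem~1.2]{BFGW}}]\label{thm:BFGW}
For all $g\geq0$,
\[
F_g^{K_S}=(-1)^gF_g^{S/E}+\sum\nolimits^{(g)}\frac{(-1)^{h-1}}{n!}F^E_{h,\ba}\prod_{j=1}^n(-1)^{g_j-1}D^{a_j+2}F^{S/E}_{g_j},
\]
where in $F^E_{h,\ba}$ one replaces $\log\bq$ by $-D^2F_0^{S/E}$ and $\bq$ by $(-1)^{E^2}\exp(-D^2F_0^{S/E})$.
\end{theorem}

Let $\sigma$ be the automorphism of $\Lambda[L]$ that fixes $L$ and sends $\bQ^\beta$ to $(-1)^{E\cdot\beta}\bQ^\beta$. The potentials in~\eqref{eq:blowup} are
$\widehat F^{K_S}=\sum_g\hbar^{2g-2}\sigma F_g^{K_S}$ and $\widehat F^{S/E}=\sum_g\hbar^{2g-1}\sigma F_g^{S/E}$.

\subsection{Normalized form of the two relations}

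\begin{definition}\label{def:admissible}
A series $X=\sum_{g\geq0}\hbar^{2g-2}X_g$ is \emph{admissible} if
\[
X_0\in\frac{L^3}{6(E^2)^2}+\Lambda_+,\qquad X_1\in\Q L+\Lambda_+,\qquad X_g\in\Lambda_+\quad(g\geq2).
\]
\end{definition}

The GW potentials give the admissible series
\begin{equation}\label{eq:geometric}
T=\widehat F^{K_S}(\bQ;\mathrm i\hbar),\qquad R=-\hbar^{-1}\widehat F^{S/E}(\bQ;\hbar),
\end{equation}
with $T_g=(-1)^{g-1}\sigma F_g^{K_S}$ and $R_g=-\sigma F_g^{S/E}$.

For any admissible $T$ and $R$, put $\log\bq=D^2R_0\in L+\Lambda_+$ and $\bq=\exp(D^2R_0)\in\Lambda_+$. The \emph{local-relative correspondence} for $(T,R)$ is the system
\begin{equation}\label{eq:LR}
T_g=R_g+\sum\nolimits^{(g)}\frac1{n!}F^E_{h,\ba}(\bq)\prod_{j=1}^nD^{a_j+2}R_{g_j}\qquad(g\geq0).
\end{equation}
For the pair~\eqref{eq:geometric}, this is Theorem~\ref{thm:BFGW} after applying $\sigma$ and multiplying by $(-1)^{g-1}$. Its first two equations are
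\begin{equation}\label{eq:low-genus}
T_0=R_0,\qquad T_1=R_1+F^E_{1,\emptyset}(\bq).
\end{equation}

Put $r=-(N+\frac12)$. From now on $r$ always ranges over $\Z+\frac12$. The exponent in~\eqref{eq:blowup} is $e^{r\partial}T-r\partial R$. As in~\cite[\S1.3 and \S3.1]{FGZ}, the equation is read after removing the common factor $e^T$. The \emph{NS vanishing blowup equation} for $(T,R)$ is thus
\begin{equation}\label{eq:B}
B(T,R):=\sum_r\sgr\exp\big((e^{r\partial}-1)T-r\partial R\big)=0.
\end{equation}
The sum is defined whenever $T_0=R_0$, because then
\begin{equation}\label{eq:leading}
(e^{r\partial}-1)T-r\partial R=(e^{r\partial}-1-r\partial)T+r\partial(T-R)=\tfrac{r^2}2\log\bq+O(\hbar).
\end{equation}

\section{Equivalence of the two relations}\label{sec:equivalence}

Here we prove Theorem~\ref{thm:II}. We construct the involution and then treat the two implications in turn.

\subsection{The involution}
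For $r\in\Z+\frac12$ and a partition $\lambda$, put
\begin{equation}\label{eq:Er}
\cE_{r,\lambda}(z):=e^{rz}\cE_\lambda(z)-r=z^{-1}+\big(|\lambda|+\tfrac{r^2}2-\tfrac1{24}\big)z+O(z^2),
\end{equation}
where the expansion comes from~\eqref{eq:E-expansion}.

\begin{lemma}[cf.~\cite{Zagier}]\label{lem:involution}
The set of pairs $(r,\lambda)$ has an involution that changes $r$ by $\pm1$ and preserves $\cE_{r,\lambda}$.
\end{lemma}

\begin{proof}
Send $(r,\lambda)$ to $M=\{\lambda_i-i+r+\frac12:i\geq1\}$. This is a bijection onto the subsets of $\Z$ that are bounded above and contain all sufficiently negative integers. Indeed, if such a set is listed as $m_1>m_2>\cdots$, then $m_i+i$ is weakly decreasing and eventually constant. Its eventual value gives $r+\frac12$, and then $\lambda_i=m_i+i-r-\frac12$.

Let the involution insert $0$ into $M$ if it is absent, and delete it if it is present. Insertion raises the index of every negative element by one, so it raises $r$ by one. It also raises $e^{rz}\cE_\lambda(z)=\sum_{m\in M}e^{mz}$ by one. The difference $\cE_{r,\lambda}$ is unchanged.
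\end{proof}

\subsection{From the correspondence to the blowup equation}

\begin{proposition}\label{prop:forward}
If admissible series $T$ and $R$ satisfy~\eqref{eq:LR}, then $B(T,R)=0$.
\end{proposition}

\begin{proof}
For $a\geq0$, put
\[
s_a=\partial^{a+2}R-\delta_{a,0}\log\bq=\sum_{g:\,(g,a)\neq(0,0)}\hbar^{2g+a}D^{a+2}R_g\ \in\ \hbar^{\max(a,1)}\Lambda[[\hbar]].
\]
Every term of $\sum^{(g)}$ has $2g-2=\sum_j(2g_j+a_j)$. Multiplying~\eqref{eq:LR} by $\hbar^{2g-2}$ and summing over $g$ therefore gives
\[
T-R=\sum_{n\geq0}\frac1{n!}\sum_{h,\ba}F^E_{h,\ba}(\bq)\,s_{a_1}\cdots s_{a_n}.
\]
Now apply~\eqref{eq:OP}. By~\eqref{eq:E-expansion}, the factor $\bq^{|\lambda|-1/24}$ restores the term $\log\bq$ that was removed from $s_0$, and $\sum_{a\geq0}z^{a+2}[z^{a+1}]\cE_\lambda=z\cE_\lambda(z)-1$. So
\begin{equation}\label{eq:partition-sum}
e^{T-R}=\sum_\lambda\exp\big((\partial\,\cE_\lambda(\partial)-1)R\big),
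\end{equation}
where $\partial\,\cE_\lambda(\partial)$ denotes the power series $z\cE_\lambda(z)$ evaluated at $z=\partial$. Applying $e^{r\partial}$ to~\eqref{eq:partition-sum}, we obtain
\begin{equation}\label{eq:double-sum}
\begin{aligned}
e^{T-R}\,B(T,R)&=\sum_r\sgr\exp\big((e^{r\partial}-1-r\partial)R\big)\cdot e^{r\partial}\big(e^{T-R}\big)\\
&=\sum_{r,\lambda}\sgr\exp\big((\partial\,\cE_{r,\lambda}(\partial)-1)R\big).
\end{aligned}
\end{equation}
By~\eqref{eq:Er}, the last exponent is $(|\lambda|+\frac{r^2}2-\frac1{24})\log\bq+O(\hbar)$, so the double sum converges in the sense of \S\ref{subsec:conventions}. Its terms cancel in pairs by Lemma~\ref{lem:involution}.
\end{proof}

\subsection{From the blowup equation to the correspondence}
The converse combines two familiar facts, which we prove again: the system~\eqref{eq:LR} is triangular~\cite[\S1.2]{BFGW}, and the blowup equation determines $\partial R$ (see~\cite[\S3.1]{FGZ} and~\cite{GZ}).

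\begin{proposition}\label{prop:backward}
If admissible series $T$ and $R$ satisfy~\eqref{eq:low-genus} and $B(T,R)=0$, then they satisfy~\eqref{eq:LR}.
\end{proposition}

\begin{proof}
In $\sum^{(g)}$ all $g_j$ are less than $g$. Starting from $R'_0=R_0$ and $R'_1=R_1$, we can therefore define $R'_g$ for $g\geq2$ recursively so that $(T,R')$ satisfies~\eqref{eq:LR}.

We check by induction that $R'_g\in\Lambda_+$ for $g\geq2$. Every term of $\sum^{(g)}$ has $n\geq1$, and all its factors lie in $\Lambda$. The factor $D^{a_j+2}R'_{g_j}$ lies in $\Lambda_+$ unless $(g_j,a_j)=(0,1)$. If all the pairs equal $(0,1)$, then $n=2g-2\geq2$, and $F^E_{h,\ba}(\bq)\in\Lambda_+$ by~\eqref{eq:degree-zero}. Thus $R'$ is admissible, and $B(T,R')=0$ by Proposition~\ref{prop:forward}.

Let $\Delta=\partial(R'-R)=O(\hbar)$, and let $b_r$ be the $r$-th summand of $B(T,R')$. Then
\[
0=B(T,R)-B(T,R')=\sum_rb_r\,(e^{r\Delta}-1)=\Delta\sum_rb_r\Big(r+\frac{r^2\Delta}{2!}+\cdots\Big).
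\]
By~\eqref{eq:leading}, $b_r=\sgr\bq^{r^2/2}(1+O(\hbar))$. The last sum is thus $\bq^{1/8}(1-3\bq+\cdots+O(\hbar))$, which is invertible. Hence $\Delta=0$. Since $D$ is injective on $\Lambda_+$, we conclude that $R=R'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
Propositions~\ref{prop:forward} and~\ref{prop:backward} give the equivalence. The pair~\eqref{eq:geometric} satisfies~\eqref{eq:LR} by Theorem~\ref{thm:BFGW}, so it satisfies~\eqref{eq:B}, which is~\eqref{eq:blowup}.
\end{proof}

\begin{remark}
The computation also factors the blowup sum. Assume~\eqref{eq:LR}, and let $B_\zeta$ be the sum~\eqref{eq:B} with its $r$-th term multiplied by $\zeta^r$. Put $\bq_m^\pm=\exp(\pm(e^{\pm m\partial}-1)\partial R)$. The set $M=\Z_{<0}$ has $r=-\frac12$ and $\cE_{r,\lambda}=\frac12\coth\frac z2$. Inserting $m\geq0$ multiplies a term of the weighted form of~\eqref{eq:double-sum} by $-\zeta\bq_m^+$, and deleting $-m<0$ multiplies it by $-\zeta^{-1}\bq_m^-$. These choices are independent and $\bq_0^+=1$, so
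\[
e^{T-R}B_\zeta=\exp\Big(\big(\tfrac\partial2\coth\tfrac\partial2-1\big)R\Big)\,\big(\zeta^{\frac12}-\zeta^{-\frac12}\big)\prod_{m\geq1}(1-\zeta\bq_m^+)(1-\zeta^{-1}\bq_m^-).
\]
At $\hbar=0$ this is Jacobi's triple product, and its zero at $\zeta=1$ is the blowup equation. Deformed triple products of this kind were used by Dijkgraaf~\cite{Dij} and by Kaneko and Zagier~\cite{KZ} to count covers of an elliptic curve.
\end{remark}

\section{The convolution inverse of the stationary series}\label{sec:inverse}

Here we prove Theorem~\ref{thm:I}. Throughout, $\bq$ is an independent variable. We use the classical formulas
\begin{equation}\label{eq:theta}
\Theta(z)=\eta^{-3}\sum_r\sgr\bq^{r^2/2}e^{rz}=z\exp\bigg(\sum_{k\geq1}\frac{B_{2k}}{2k\,(2k)!}E_{2k}(\bq)z^{2k}\bigg),
\end{equation}
with Bernoulli numbers $B_{2k}$ and Eisenstein series $E_{2k}=1+O(\bq)$.

\subsection{Existence of the inverse}
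This elementary step is the same as in~\cite[\S2]{FGZ}. Both bracketings of $\mathscr A\star\mathscr B\star\mathscr C$ expand to the same sum over pairs of set partitions, one refining the other, so $\star$ is associative. If $\mathscr A(z)$ is invertible, then $\mathscr A\star\mathscr B=\mathscr I$ can be solved by induction on $n$, since the one-block term is $\mathscr A(|z_{[n]}|)\mathscr B(z_{[n]})$. The families with invertible one-variable term thus form a monoid in which every element has a right inverse, that is, a group. As $\mathscr F(z)=1+O(z^2)$, the inverse $\mathscr G$ exists and is unique.

The identity $\mathscr F\star\mathscr G=\mathscr I$ is equivalent to $F\star G=\mathscr I$, since the left sides differ by the factor $|z_{[n]}|/(z_1\cdots z_n)$. It says that $G(z)=1/F(z)=z+O(z^3)$ and that, for $n\geq2$,
\begin{equation}\label{eq:G-recursion}
G(z_{[n]})=-G(z_1+\cdots+z_n)\sum_{\{I_1,\ldots,I_k\},\ k\geq2}F(|z_{I_1}|,\ldots,|z_{I_k}|)\prod_{j=1}^kG(z_{I_j}).
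\end{equation}
In particular, $G(z_{[n]})$ is divisible by $|z_{[n]}|$ for every $n\geq1$.

\subsection{The theta relation}
Adjoin commuting variables $\epsilon_1,\ldots,\epsilon_n$ with $\epsilon_i^2=0$ to the ring $\Q[[\bq,z_1,\ldots,z_n]]$. Let $\mathfrak n$ be the nilpotent ideal that they generate, and write $\epsilon_I=\prod_{i\in I}\epsilon_i$. For $u\in\mathfrak n$, put
\[
P_n(u;\bq)=\sum_r\sgr\bq^{r^2/2}\exp\Big(\sum_{i=1}^n\epsilon_ie^{rz_i}-ru\Big),
\qquad
u_n=\sum_{\emptyset\neq I\subseteq[n]}\epsilon_IG(z_I).
\]

\begin{proposition}\label{prop:root}
We have $P_n(u_n;\bq)=0$.
\end{proposition}

\begin{proof}
For $f\in z^{-1}\Q[[z]]$, put $\Phi(f)=\sum_{I\neq\emptyset}\epsilon_IG(z_I)f(|z_I|)\in\mathfrak n$, so that $\Phi(1)=u_n$. Take $s_a=\Phi(z^{a+1})$ in~\eqref{eq:OP} and multiply by $\eta\exp\Phi(z^{-1})$. Since $\epsilon_I\epsilon_{I'}=0$ unless $I$ and $I'$ are disjoint, the exponent on the left becomes $\sum_I\epsilon_I(F\star G)(z_I)=\sum_i\epsilon_i$. Thus
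\[
\exp\Big(\sum_i\epsilon_i\Big)=\eta\sum_\lambda\bq^{|\lambda|-\frac1{24}}\exp\Phi(\cE_\lambda).
\]
The substitution $\epsilon_i\mapsto\epsilon_ie^{rz_i}$ turns $\Phi(f)$ into $\Phi(e^{rz}f)$. Apply it, multiply by $\sgr\bq^{r^2/2}e^{-r\Phi(1)}$, and sum over $r$. By~\eqref{eq:Er}, the result is
\[
P_n(u_n;\bq)=\eta\sum_{r,\lambda}\sgr\,\bq^{[z]\cE_{r,\lambda}}\exp\Phi(\cE_{r,\lambda}),
\]
which vanishes by Lemma~\ref{lem:involution}.
\end{proof}

\begin{lemma}\label{lem:divisor}
For $n\geq1$, we have $G(z_{[n]},w)\equiv w^2\,\bq\frac d{d\bq}G(z_{[n]})\pmod{w^3}$.
\end{lemma}

\begin{proof}
Write $w=z_{n+1}$ and $\epsilon=\epsilon_{n+1}$, and work modulo $w^3$. For $u,u'\in\mathfrak n$, equation~\eqref{eq:theta} gives
$P_{n+1}(u;\bq)-P_{n+1}(u';\bq)\in(u'-u)\,\eta^3(1+\mathfrak n)$.
So $u_{n+1}$ is the only root of $P_{n+1}$ in $\mathfrak n$. On the other hand, $\epsilon e^{rw}=\epsilon+r\epsilon w+\frac{r^2}2\epsilon w^2$, whence
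\[
P_{n+1}(u;\bq)=e^{\epsilon}\,P_n\big(u-\epsilon w;\,\bq e^{\epsilon w^2}\big).
\]
Therefore $u_{n+1}=\epsilon w+u_n(\bq e^{\epsilon w^2})=u_n+\epsilon w+\epsilon w^2\,\bq\frac d{d\bq}u_n$. Take the coefficient of $\epsilon_1\cdots\epsilon_n\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
By~\eqref{eq:theta}, the coefficient of $\epsilon_1\cdots\epsilon_n$ in $\eta^{-3}P_n(u_n;\bq)$ is the left side of~\eqref{eq:theta-relation}. So~\eqref{eq:theta-relation} follows from Proposition~\ref{prop:root}. Its term with $k=1$ and $J=\emptyset$ is $-G(z_{[n]})$, and the other terms involve $G$ only in fewer variables. Hence it determines $G$.

Give each $z_i$ weight $-1$. By~\eqref{eq:theta}, the series $\Theta^{(k)}$ has quasimodular coefficients and is homogeneous of weight $k-1$. By induction in~\eqref{eq:theta-relation}, $G(z_{[n]})$ has quasimodular coefficients and is homogeneous of weight $-1$.

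For $n\geq2$, $G(z_{[n]})$ is divisible by $|z_{[n]}|$ by~\eqref{eq:G-recursion}, and by each $z_i^2$ by Lemma~\ref{lem:divisor} and symmetry. These factors are pairwise coprime. Together with $G(z)=z+O(z^3)$, this shows that
\[
H_n(z_{[n]})=\frac{G(z_{[n]})-\delta_{n,1}z_1}{|z_{[n]}|\,z_1^2\cdots z_n^2}
\]
is a power series of weight $2n$ for every $n\geq1$. Its coefficient of $z_1^{a_1}\cdots z_n^{a_n}$ is quasimodular of weight $|\ba|+2n$, and so vanishes when $|\ba|$ is odd. When $|\ba|=2g-2$, call it $G^E_{g,\ba}$. This gives~\eqref{eq:G-expansion} with the stated weights. Lemma~\ref{lem:divisor} says that $H_{n+1}(z_{[n]},0)=\bq\frac d{d\bq}H_n(z_{[n]})$, that is, $G^E_{g,(\ba,0)}=\bq\frac d{d\bq}G^E_{g,\ba}$. Finally, \eqref{eq:degree-zero} and~\eqref{eq:G-recursion} show that $G(z_{[n]})$ vanishes at $\bq=0$ for $n\geq2$.
\end{proof}

\section{The example of local $\mathbb P^2$}\label{sec:example}

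The following computation is a check on the signs and is not used in the proofs. For $S=\mathbb P^2$, let $Q$ be the Novikov variable of a line, so that $\bQ^E=Q^3$ and $\partial Q^d=3d\hbar\,Q^d$. Let $T^+$ and $R^+$ be the parts of positive degree. Up to degree three only $\lambda=\emptyset$ and $\lambda=(1)$ contribute to~\eqref{eq:partition-sum}, which gives
\[
T^+=\frac{\partial}{2\sinh(\partial/2)}R^++Q^3+O(Q^4).
\]
Put $\varsigma_k=2\sinh(k\hbar/2)$. The nonzero Gopakumar--Vafa invariants up to degree three are $3$, $-6$ and $27$ in genus zero, and $-10$ in genus one and degree three~\cite{KlZ}. They give
\[
T^+=\frac{3}{\varsigma_1^2}Q+\Big(\frac6{\varsigma_1^2}-\frac3{2\varsigma_2^2}\Big)Q^2+\Big(\frac{27}{\varsigma_1^2}+10+\frac1{\varsigma_3^2}\Big)Q^3+O(Q^4).
\]
Using $\varsigma_1^2+3=\varsigma_3/\varsigma_1$, we find
\[
\hbar R^+=\frac{\varsigma_3}{\varsigma_1^2}Q+\Big(\frac{\varsigma_6}{\varsigma_1^2}-\frac{\varsigma_6}{4\varsigma_2^2}\Big)Q^2+\Big(\frac{\varsigma_3\varsigma_9}{\varsigma_1^3}+\frac{\varsigma_9}{9\varsigma_3^2}\Big)Q^3+O(Q^4).
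\]
After multiplication by $\varsigma_1$, the first terms in degrees one, two and three are the centred Poincar\'e polynomials of $\mathbb P^2$, of $\mathbb P^5$ and of the universal cubic. These are the moduli spaces of stable one-dimensional sheaves on $\mathbb P^2$ of those degrees and Euler characteristic one. The other terms are multiple covers of the degree-one term. This agrees with Bousseau's sheaves/GW correspondence~\cite{Bou}.

\end{document}
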